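\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mush}{\mathit{\mu sh}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}

\title[Invariance by stabilization]{Microsheaves on stable Higgs bundles: invariance by stabilization}
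\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nadler and Shende proved that, when the moduli of stable Higgs bundles is a manifold with proper moment map, the category of microsheaves on its nilpotent cone is unchanged by deformations of the curve. Their argument passes through the general theory of microsheaves on Weinstein manifolds.

Here we give a direct proof from basic microlocal sheaf theory and the quantization of contact isotopies. We show that microsheaves on a compact set need no sheafification once the base is multiplied by Euclidean spaces. The equivalence is then given by one invertible kernel, the limit of the quantizations of an explicit Hamiltonian isotopy.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reductive group $G$ and a smooth projective complex curve $C$. Let $Bun_G(C,\alpha)$ be the stack of $G$-bundles, rigidified along the center. Here $\alpha$ records a connected component, and possibly marked points with parabolic weights and irregular types. The cotangent stack parametrizes Higgs bundles. It contains the global nilpotent cone $N$ and the open stable locus
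$$X=(T^*Bun_G(C,\alpha))^{st},$$
both preserved by the scaling action of $\CC^*$.

The Betti geometric Langlands program \cite{BZN} predicts that sheaves microsupported in $N$ see only the topology of $C$, although the singularities of $N$ depend on its complex structure. Nadler and Shende \cite{NS23} proved the analogous statement for microsheaves on $X$, under the following hypotheses. These hold, for example, for $GL(n)$ in degree prime to $n$.

\begin{definition}[{\cite[Def.~1.1]{NS23}}]\label{good}
The pair $(C,\alpha)$ is \emph{good} when:
\begin{enumerate}
\item the stack $X$ is a manifold;
\item the unit circle in $\CC^*$ preserves its natural K\"ahler form and has a Hamiltonian $m$;
\item $m$ is proper and bounded below;
\item a point of $X$ lies in $N$ exactly when its $\CC^*$-orbit is relatively compact in $X$.
\end{enumerate}
\end{definition}

We fix two conventions. First, a deformation through good data is a smooth family $(C_s,\alpha_s)$ of good pairs in which, as in \cite[\S 2]{NS23}, the critical loci of $m$ vary smoothly. We use only that, locally in $s$, they stay in a compact set. When all semistables are stable, this follows from properness of the Hitchin map in families.

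Second, microsheaves on the cotangent space of a stack are understood chart by chart. Thus on $T^*(P/\Gamma)$ they are the $\Gamma$-equivariant microsheaves on $T^*P$ supported in the zero fiber of the moment map. This is the form in which \cite{NS23} uses them. There it is derived, in Lemma 4.2, from a formula written on the stack itself. We take it as the definition and do not revisit that comparison.

Our purpose is to give a short proof of the following.

\begin{theorem}[{\cite[Thm.~1.2]{NS23}}]\label{main}
In a deformation through good $(C_s,\alpha_s)$, the category $\mush_N(X_s)$ is locally constant. That is, as in \cite{NS23}, up to equivalence it is independent of $s$ along any path.
\end{theorem}

\begin{proof}
By Lemma \ref{higgs} below, the $X_s$ form a family of Liouville manifolds with cores $N\cap X_s$, and are open in the cotangent spaces of a family of quotient stacks. Proposition \ref{invariance} gives the invariance for every such family.
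\end{proof}

The argument has two ingredients. The first is a Hamiltonian isotopy, defined for all positive times, which pushes one core towards the other while its inverse does the opposite (Lemma \ref{isotopy}). Its Hamiltonian decays exponentially, so its quantization converges to an \emph{invertible} kernel (Proposition \ref{limit}).

This kernel acts on sheaves, and need not act locally on the cotangent bundle. So we must represent microsheaves globally by sheaves. The second ingredient does this at the price of multiplying the base by $\R^n$ (Proposition \ref{represent}). The point is that a cutoff along a microlocal function can be traded for a cutoff along a new coordinate of the base.

Beyond standard microsupport estimates and facts about sheaves of categories, we quote two local lemmas of Kashiwara--Schapira, the theorem of Guillermou--Kashiwara--Schapira, and normal forms of Gray--Moser and Gotay. Each is stated where it enters.

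\begin{remark}
The proof in \cite{NS23} equips $X$ with Maslov data, compares microsheaves on the stack with those attached to these data, and applies the invariance theorem of \cite{NS20}. That theorem rests on antimicrolocalization, on the full faithfulness of gapped nearby cycles, and on isotropy of the cores. An alternative noted in \cite{NS23} goes through Fukaya categories \cite{GPS}, and also depends on antimicrolocalization. None of this is needed here. In particular we never use that $N$ is Lagrangian, or even stratified.

For unramified bundles, local constancy of the category of sheaves on all of $Bun_G(C)$ with microsupport in $N$ was formulated by Nadler and Yun \cite{NY}. It has since been proved by F\ae rgeman and Kj\ae rsgaard \cite{FK}, using Eisenstein series and Hecke operators. That is a different statement, which we neither use nor reprove.
\end{remark}

\begin{remark}
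Several of the ideas below are borrowed. Collapsing onto the core by the contact lift of the Liouville flow, and passing to the limit on sheaves, is the strategy of \cite{NS20}; see also \cite{Zhou}. Working along a thickened embedding in a large cosphere bundle goes back to \cite{Shende}. Proposition \ref{limit} is a special case, with a direct proof, of the completeness phenomenon found by Asano--Ike \cite{AI} and Guillermou--Viterbo \cite{GV}; see \cite{AIKL} for contact versions. That conformally symplectic maps act as contractions on such completions is exploited in \cite{AHV}.

Proposition \ref{represent} replaces the doubling constructions of \cite{Guillermou, NS20, KL}. We have not seen it elsewhere, but its formal part is a standard Mayer--Vietoris argument, as in \cite[\S 5]{Rouquier}.
\end{remark}

\section{Recollections from Liouville and contact geometry}\label{sec: liouville}

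Let $(X,\lambda)$ be an exact symplectic manifold whose Liouville field $Z$, given by $\iota_Zd\lambda=\lambda$, has a complete flow $\ell_u$. It is a \emph{Liouville manifold} if $X=\bigcup_u\ell_u(W)$ for a compact domain $W$ along whose boundary $Z$ points outward. Its \emph{core} is $\frc=\bigcap_u\ell_{-u}(W)$, the set of points with bounded orbit.

In a \emph{family} of Liouville manifolds, the domains can locally be chosen to vary smoothly. By the theorems of Gray and Moser \cite[Prop.~11.8]{CE}, for small $s$ we may then identify $X_s$ with $X=X_0$ so that
\begin{equation}\label{moser}
\lambda_s=\lambda_0+dh_s,\qquad h_0=0.
\end{equation}
Here $h_s$ is smooth in $s$ and, after enlarging $W$, supported in the interior of $W$. Thus $W$ serves as a domain for all the $\lambda_s$.

We give $X\times\R$ the contact form $\theta=dz+\lambda$. In particular this applies to $J^1Q=T^*Q\times\R$, with the tautological form $\lambda_Q$. The Hamiltonian of a contact vector field $v$ is $\theta(v)$. A function $H$ on $X$ is the Hamiltonian of the field with $\theta(v)=H$ and $\iota_vd\theta=-dH$, whose flow preserves $\theta$. For sets $A_u$, we write $\limsup A_u$ for the set of limits of sequences $p_j\in A_{u_j}$ with $u_j\to\infty$.

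\begin{lemma}\label{isotopy}
Let $h$ be supported in the interior of $W$, with $|h|\le a$, and let $\frc'$ be the core of $\lambda'=\lambda+dh$. In $X\times\R$, put
$$L=\frc\times\{0\},\qquad L'=\{(x,h(x)) \mid x\in\frc'\}.$$
There are Hamiltonians $H_u$ on $X$, for $u\ge0$, supported in $W$ and with $|H_u|\le ae^{-u}$, whose contact flow $\psi_u$ changes $z$ by at most $2a$ and satisfies
$$\limsup\psi_u(L)\subset L',\qquad \limsup\psi_u^{-1}(L')\subset L.$$
\end{lemma}

\begin{proof}
Put $z'=z-h$, so that $\theta=dz+\lambda=dz'+\lambda'$. Let $\delta_u(x,z)=(\ell_ux,e^uz)$, and define $\delta'_u$ by the same formula using $\ell'_u$ and $z'$. Both flows multiply $\theta$ by $e^u$. Their generators $v$ and $v'$ have Hamiltonians $z$ and $z'$.

Set $\psi_u=\delta'_{-u}\delta_u$. It is generated by $(\delta'_{-u})_*(v-v')$, whose Hamiltonian is
$$H_u=e^{-u}\,h\circ\ell'_u.$$
This is supported in $\ell'_{-u}(W)\subset W$. Explicitly,
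$$\psi_u(x,z)=\bigl(x',\ z+h(x')-e^{-u}h(\ell_ux)\bigr),\qquad x'=\ell'_{-u}\ell_ux,$$
which gives the bound $2a$. Since $\delta_u$ preserves $L$, we have $\psi_u(L)=\delta'_{-u}(L)$. This set lies in $\{x\in\ell'_{-u}(W),\ |z'|\le ae^{-u}\}$, so it accumulates only on $L'$. Likewise $\psi_u^{-1}(L')=\delta_{-u}(L')$ accumulates only on $L$.
\end{proof}

We also need a normal form. Write $(y,\eta)$ for the coordinates on $T^*\R^k$.

\begin{lemma}\label{normal form}
In the situation of \eqref{moser}, let $U$ be a neighborhood of $W$ and $D\subset\R^k$ a ball about $0$. Let $\kappa_s:U\times D\to T^*Q$ be a smooth family of embeddings of codimension $k$ with $\kappa_s^*\lambda_Q=\lambda_s$. After shrinking $U$ and $D$, the following hold.
\begin{enumerate}
\item For a small ball $D^*$ in the $\eta$ variable and $B=D\times D^*$, the map $\kappa_0\times\mathrm{id}_\R$ extends to an open embedding $U\times B\times\R\to J^1Q$. It commutes with translation in $z$ and pulls $\theta$ back to $dz+\lambda_0+\eta\,dy$.
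\item There are compactly supported Hamiltonians on $T^*Q$ whose contact flow $\chi_s$ satisfies
$$\chi_s(\kappa_0(x,y),z)=(\kappa_s(x,y),z-h_s(x)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\kappa_0^*d\lambda_Q$ has kernel of rank $k$, so $\kappa_0$ is coisotropic. So is the zero section $U\times D\subset U\times T^*D$, with the same induced form. By Gotay's theorem \cite{Gotay}, two coisotropic embeddings inducing the same two-form have symplectomorphic neighborhoods, compatibly with the embeddings. Hence $\kappa_0$ extends to a symplectic embedding $\iota$ of $U\times B$. The form $\iota^*\lambda_Q-\lambda_0-\eta\,dy$ is closed and vanishes on $\{\eta=0\}$, so it is $df$ with $f|_{\eta=0}=0$. Take $(\iota,z-f)$.

(2) The embeddings $(\kappa_s,z-h_s)$ pull $\theta$ back to $dz+\lambda_0$, which does not depend on $s$. Let $v$ be their velocity, and let $g=\theta(v)$, a function on the image of $\kappa_s$. By Cartan's formula, $dg=-\iota_vd\theta$ on vectors tangent to the image. We may therefore extend $g$ to $T^*Q$, smoothly in $s$, so that this equation holds on all vectors at points of the image. The contact field of the extension agrees with $v$ there. Cut it off outside a compact set.
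\end{proof}

\section{Recollections on moduli of Higgs bundles}

We regard all spaces as real. The tautological one-form of a complex cotangent space is then the real part of the holomorphic one, and its Liouville flow is scaling by $\R_{>0}$.

\begin{lemma}\label{higgs}
In a one-parameter deformation through good data, the $X_s$ form a family of Liouville manifolds with cores $N\cap X_s$. Locally in $s$, they are open in $T^*(P_s/\Gamma)$, for a Lie group $\Gamma$ acting on a smooth family of manifolds $P_s$.
\end{lemma}

\begin{proof}
The $\CC^*$-action is holomorphic, so by condition (2) the Liouville field $Z$ is the gradient of $m$. Choose $c$ above the critical values of $m_0$. By (3), $W_0=\{m_0\le c\}$ is compact. For small $s$ it deforms to compact domains $W_s$ with boundary in $\{m_s=c\}$, along which $Z$ points outward, and these contain all the zeros of $Z$. By (3) again, every backward trajectory accumulates on zeros of $Z$, and so enters $W_s$. Thus we have a family of Liouville manifolds. Since $S^1$ is compact, (4) identifies the cores.

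Scaling does not change the underlying bundle, so the $X_s$ lie over the image of the compact family $W_s$, hence over a quasi-compact open substack of the moduli of bundles. As usual, adding a level structure along a sufficiently large divisor presents such a substack, in families, as a quotient $P_s/\Gamma$. Rigidifying only divides $\Gamma$ by a central subgroup.
\end{proof}

\section{Recollections from microlocal sheaf theory}\label{sec: sheaves}

Sheaves take values in a compactly generated stable symmetric monoidal $\infty$-category with unit $\one$, for instance the derived category of abelian groups. We use \cite{KS, GKS} in this setting, as is customary; see \cite{RS, Kuo}. The microsupport of $F\in Sh(Q)$ is denoted $SS(F)$. The microsupport of a colimit lies in the closure of the union of the microsupports of its terms \cite[Exercise V.7]{KS}, \cite{GV}.

The sheaf of categories $\mush$ on $T^*Q$ is associated to the presheaf
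$$U\mapsto Sh(Q)/\{F\mid SS(F)\cap U=\emptyset\}.$$
Its stalk $\mush_p$ is $Sh(Q)/\{F\mid p\notin SS(F)\}$. Objects supported in a subset $\Lambda$ form a subsheaf $\mush_\Lambda$.

We identify $J^1Q$ with the slice $\{\zeta=1\}$ of $T^*(Q\times\R)$, where $\zeta$ is dual to $z$. For $F\in Sh(Q\times\R)$ we put $ss(F)=SS(F)\cap J^1Q$. The same construction with $ss$ in place of $SS$ defines $\mush$ on $J^1Q$.

\begin{lemma}[{\cite[Thm.~6.1.2, \S 6.6]{KS}; for (2) in this form, \cite[Lem.~4.9]{CKNS}}]\label{local}
Let $p\in T^*Q$.
\begin{enumerate}
\item Let $f:Q'\to Q$ be a submersion and $p'\in T^*Q'$ a pullback of $p$. Then $f^*$ identifies $\mush_p$ with the full subcategory of $\mush_{p'}$ of objects supported in $Q'\times_QT^*Q$.
\item Pushforward along $Q\times\{0\}\subset Q\times\R$ identifies $\mush_p$ with the full subcategory of $\mush_{(p,0)}$ of objects supported in $\{z=0\}\subset J^1Q$.
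\end{enumerate}
In both cases the supports correspond in the evident way.
\end{lemma}

\begin{theorem}[{\cite[Prop.~3.2, Thm.~3.7]{GKS}}]\label{gks}
Let $Y$ be a manifold and $I\ni 0$ an interval. Let $\phi_u$, $u\in I$, be an isotopy of $T^*Y\setminus Y$ generated by Hamiltonians $H_u$ which are homogeneous of degree one. There is a unique sheaf $\cK$ on $Y\times Y\times I$ with $\cK_0=\one_\Delta$ whose microsupport, off the zero section, lies in
$$\{(\phi_u(p),\,-p,\,u,\,-H_u(\phi_u(p)))\}.$$
Its support is proper over both copies of $Y\times I$.
\end{theorem}

We use the following standard consequences; see \cite{GKS} and \cite[\S 3]{Kuo}. They follow from uniqueness and the microsupport estimate for composition of kernels.
\begin{enumerate}
\item[(a)] Composition of isotopies corresponds to composition of kernels, fiberwise over $I$. In particular $\cK_u$ is invertible. It acts on $Sh(Y\times\R^n)$, moving microsupports by $\phi_u\times\mathrm{id}$ wherever the $Y$-component of the covector is nonzero.
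\item[(b)] If $H$ is autonomous and vanishes on $SS(F)$, then $\cK_u\circ F\simeq F$, naturally in such $F$.
\item[(c)] If $H_u\ge0$, then for $u\le u'$ the identity of $\cK_u$ extends uniquely to a map $\cK_u\boxtimes\one_{[u,u']}\to\cK|_{[u,u']}$. This gives continuation maps $\cK_u\to\cK_{u'}$, and $\colim_{u<u'}\cK_u=\cK_{u'}$. By their uniqueness, they are compatible with the composition in (a).
\end{enumerate}

We apply this to $Y=Q\times\R$ and to functions $H$ on $J^1Q$ which are either compactly supported, or pulled back from compactly supported functions on $T^*Q$. In both cases $H$ extends to a smooth homogeneous function on $T^*Y\setminus Y$ which vanishes for $\zeta\le0$ and has a complete flow. In the second case the flow preserves $\zeta$, so the kernel moves $ss(F)\subset J^1Q\times T^*\R^n$ by $\phi_u\times\mathrm{id}$.

\section{Microsheaves after stabilization}\label{sec: stabilization}

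Fix a manifold $Q$. Let
$$\cS=\bigcup_{n\ge0}Sh(Q\times\R^n\times\R),$$
where the union is taken along the fully faithful pullbacks $F\mapsto F\boxtimes\one_\R$. An object of level $n$ has $ss(F)\subset J^1Q\times T^*\R^n$. We place $J^1Q$ in this space as the fiber over the origin of $T^*\R^n$.

For a compact set $K\subset J^1Q$, put
$$\cN(K)=\{F\in\cS\mid ss(F)\cap K=\emptyset\},\qquad \cE(K)=\cS/\cN(K).$$
Given $\Lambda\subset J^1Q$, let $\cD_\Lambda(K)\subset\cE(K)$ be the full subcategory of those $F$ for which $ss(F)\subset\Lambda\times\R^n$ in some neighborhood of $K$ in $J^1Q\times T^*\R^n$. Here $\R^n$ denotes the zero section. These conditions do not depend on the level at which $F$ is considered.

\begin{lemma}\label{split}
Let $K_1,K_2$ be compact, and let $E\in\cN(K_1\cap K_2)$ have level $n$. There is an exact triangle $F_1\to F\to F_2$ in $\cS$, functorial in $F$ of level $n$, such that:
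\begin{enumerate}
\item $ss(F_i)\cap J^1Q\subset ss(F)$ for $i=1,2$;
\item if $ss(F)\subset ss(E)$, then $F_i\in\cN(K_i)$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add one variable $t$, with dual $\tau$. The compact sets $K_1\cap ss(E)$ and $K_2\cap ss(E)$ are disjoint. Choose a compactly supported function $g$ on $J^1Q\times T^*\R^{n+1}$ which is negative on the first and positive on the second. Let $\Phi$ quantize the time one flow of $\tau g$. This Hamiltonian vanishes on $\{\tau=0\}$, so $\Phi(F\boxtimes\one_\R)\simeq F\boxtimes\one_\R$ by (b). Setting
$$F_1=\Phi(F\boxtimes\one_{(-\infty,0)}),\qquad F_2=\Phi(F\boxtimes\one_{[0,\infty)})$$
therefore gives a functorial triangle.

On $\{\tau=0\}$, the contact field of $\tau g$ is $g\,\partial_t$. So a point $p\in J^1Q$ is the image under the flow of a point $(p,t,0)$, where $t$ and $g(p)$ have opposite signs. If $p\in ss(F_1)$, it follows that $p\in ss(F)$ and $t\le0$, so $g(p)\ge0$. If $p\in ss(F_2)$, then $p\in ss(F)$ and $g(p)\le0$. Both claims follow.
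\end{proof}

\begin{lemma}\label{MV}
Restriction gives an equivalence $\cE(K_1\cup K_2)\simeq\cE(K_1)\times_{\cE(K_1\cap K_2)}\cE(K_2)$.
\end{lemma}

\begin{proof}
We work in $\cE=\cE(K_1\cup K_2)$. Write $\cN_1,\cN_2,\cN_{12}$ for the images there of $\cN(K_1)$, $\cN(K_2)$, $\cN(K_1\cap K_2)$. The other three categories are the quotients of $\cE$ by these.

First, $\Hom_\cE(\cN_1,\cN_2)=0$. Indeed, any such morphism is represented by a map $A\to A'$ in $\cS$ with $A\in\cN(K_1)$ and $A'\in\cN(K_2)$. Apply Lemma \ref{split} with $E=A\oplus A'$. The objects $A_2$ and $A'_1$ have microsupport missing both $K_1$ and $K_2$, so they vanish in $\cE$. Thus $A_1\to A$ is invertible in $\cE$, while $A_1\to A\to A'$ factors through $A'_1=0$. By symmetry, $\Hom_\cE(\cN_2,\cN_1)=0$ too. The triangles of Lemma \ref{split} therefore split in $\cE$, and
$$\cN_{12}=\cN_1\oplus\cN_2.$$

For a stable subcategory $\cN\subset\cE$, the fiber of $\Hom_\cE(F,F')\to\Hom_{\cE/\cN}(F,F')$ is the filtered colimit of $\Hom_\cE(F,A)$ over all $A\to F'$ with $A\in\cN$ \cite[Thm.~I.3.3]{NiS}. So the fiber for $\cN_{12}$ is the direct sum of those for $\cN_1$ and $\cN_2$. This proves full faithfulness.

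An object of the fiber product is given by a diagram $F'\leftarrow F\to F''$ whose two arrows have fibers $A,B\in\cN_{12}$. Write $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$ with $A_i,B_i\in\cN_i$. The cone of $A_2\oplus B_1\to F$ becomes $F'$ modulo $\cN_1$, and $F''$ modulo $\cN_2$. Both identifications respect the maps from $F$. This proves essential surjectivity.
\end{proof}

\begin{proposition}\label{represent}
For compact $K\subset J^1Q$ there is an equivalence $\mush_\Lambda(K)\simeq\cD_\Lambda(K)$, compatible with restriction in $K$. Here $\mush_\Lambda(K)$ means sections of the restriction of $\mush_\Lambda$ to $K$.
\end{proposition}

\begin{proof}
Clearly $\cE(\emptyset)=0$. Since microsupports are closed, $\cE(K)$ is the colimit of the $\cE(K')$ over compact neighborhoods $K'$ of $K$. With Lemma \ref{MV}, these are exactly the conditions for $\cE$ to be the sections over compact sets of a sheaf on $J^1Q$ \cite[Thm.~7.3.4.9]{HTT}. The condition defining $\cD_\Lambda$ is local, so $\cD_\Lambda$ is a subsheaf.

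The inclusion of level zero induces a map of sheaves $\mush_\Lambda\to\cD_\Lambda$. As $J^1Q$ is a manifold, we may check on stalks that it is an equivalence. The stalk $\cE(\{p\})$ is the colimit over $n$ of the stalks at $p$ of $\mush$ on $J^1Q\times T^*\R^n$. By Lemma \ref{local}(1), the transition functors are fully faithful, and the objects supported in $\Lambda\times\R^n$ are those coming from $(\mush_\Lambda)_p$.
\end{proof}

\section{Limits of isotopies}

\begin{proposition}\label{limit}
Let $H_u$, $u\ge0$, be Hamiltonians on $T^*Q$ supported in a fixed compact set, with $|H_u|\le ae^{-u}$ for some $a>0$. Let $\phi_u$ be their contact flow, acting on $J^1Q\times T^*\R^n$ through the first factor. There is an autoequivalence $\Psi$ of $\cS$, preserving levels, such that
$$ss(\Psi^{\pm1}F)\subset\limsup\phi_u^{\pm1}(ss(F)).$$
\end{proposition}

\begin{proof}
Choose a compactly supported $b\ge0$ on $T^*Q$ which equals $1$ near the given compact set. It Poisson commutes with every $H_u$, so its contact flow $\rho_w$ commutes with $\phi_u$. Put $w(u)=a(1-e^{-u})$. The isotopies $\rho_{w(u)}\phi_u$ and $\rho_{w(u)}\phi_u^{-1}$ have Hamiltonians
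$$ae^{-u}b+H_u\qquad\text{and}\qquad ae^{-u}b-H_u\circ\phi_u,$$
and both are nonnegative. Let $\cK^+$ and $\cK^-$ be their kernels, and $\cR$ the kernel of $\rho$. Using the continuation maps, set $\cK^\pm_\infty=\colim_{j\in\mathbb{N}}\cK_j^\pm$.

The product of the two isotopies, in either order, is $\rho_{2w(u)}$. Composition of kernels preserves colimits, and the diagonal is cofinal in $\mathbb{N}\times\mathbb{N}$. So by (a) and (c),
$$\cK^\pm_\infty\circ\cK^\mp_\infty\simeq\colim_j\cK_j^\pm\circ\cK_j^\mp\simeq\colim_j\cR_{2w(j)}\simeq\cR_{2a}.$$
Hence both $\cK_\infty^\pm$ are invertible, and $\Psi=\cR_{-a}\circ\cK^+_\infty$ has inverse $\cK^-_\infty\circ\cR_{-a}$. These kernels act on each level, compatibly with pullback, and so on $\cS$.

Finally, $\Psi^{\pm1}F$ is the colimit of a sequence of sheaves with microsupports $\rho_{w(j)-a}\phi_j^{\pm1}(ss(F))$. We may discard any finite number of terms, and $w(j)\to a$. The estimate follows.
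\end{proof}

\section{Microsheaves on quotient stacks}

Let $M=P/\Gamma$, let $X\subset T^*M$ be an open substack which is a manifold, and let $N\subset X$ be closed and conic. A \emph{chart} is a submersion $Q\to M$ from a manifold. If it has relative dimension $k$, then $X_Q=X\times_MQ$ is a submanifold of $T^*Q$ of codimension $k$. The projection $r:X_Q\to X$ is a submersion with $k$-dimensional fibers, and $r^*\lambda=\lambda_Q|_{X_Q}$.

By Lemma \ref{local}(1), the sheaves $\mush_{r^{-1}N}$ on the spaces $X_Q$ are compatible with pullback along submersions between charts. They therefore descend to a sheaf $\mush_N$ on $X$, with $r^*\mush_N=\mush_{r^{-1}N}$ for every chart. For $Q=P$, this is the description by equivariant microsheaves in the introduction.

Suppose that $N$ is compact and that $r$ has a section $\sigma$ over a neighborhood $U$ of $N$. Put $\Lambda=r^{-1}(N)\times\{0\}\subset J^1Q$. By Lemma \ref{local}(2), the pullback of $\mush_\Lambda$ along $\sigma\times\mathrm{id}:U\times\R\to J^1Q$ is $\mush_N$, placed on $U\times\{0\}$. So Proposition \ref{represent} gives
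\begin{equation}\label{formula}
\mush_N(X)\simeq\cD_\Lambda(K)\qquad\text{for compact $K$ with }\ \sigma(N)\times\{0\}\subset K\subset\sigma(U)\times\R.
\end{equation}
In particular, restriction from one such $K$ to a smaller one is an equivalence.

\begin{proposition}\label{invariance}
Let $\Gamma$ act on a smooth family of manifolds $P_s$, and put $M_s=P_s/\Gamma$. Let $X_s\subset T^*M_s$ be conic open substacks which, with their tautological forms, make up a family of Liouville manifolds with cores $N_s$. Then $\mush_{N_s}(X_s)\simeq\mush_{N_0}(X_0)$ for all small $s$.
\end{proposition}

\begin{proof}
Identify the $X_s$ with $X$ as in \eqref{moser}, and let $U$ be a relatively compact neighborhood of $W$.

\smallskip
\emph{Step 1: a chart with a section.} The space $\widetilde X_s=X_s\times_{M_s}P_s$ is a principal $\Gamma$-bundle over $X$. Hence
$$Q_s=(P_s\times\widetilde X_s)/\Gamma$$
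is a manifold, fibered over $X$, and the first projection makes it a chart of $M_s$. The equivariant map $\widetilde X_s\to P_s$ gives a lift $X\to Q_s$ of $X\to M_s$. Such a lift is a section $\sigma_s$ of $r_s:X_{Q_s}\to X$.

Choose a vector bundle on $X$ whose sum with the normal bundle of $\sigma_0$ is trivial, and replace $Q_s$ by the total space of its pullback. The normal bundles of the $\sigma_s$ are now trivial, of some rank $k$. A relatively compact open subset $Q\subset Q_0$ containing the image of $\overline U$ embeds in $Q_s$, smoothly in small $s$. We use it as a chart for all the $M_s$.

Tubular neighborhoods of $\sigma_s$ along the fibers of $r_s$ give a smooth family of embeddings $\kappa_s:U\times D\to T^*Q$ onto open subsets of $X_s\times_{M_s}Q$, with
$$r_s\kappa_s(x,y)=x,\qquad \kappa_s(x,0)=\sigma_s(x).$$
In particular $\kappa_s^*\lambda_Q=\lambda_s$, and Lemma \ref{normal form} applies.

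\smallskip
\emph{Step 2: both categories in one coordinate system.} Fix $s$, put $h=h_s$, and choose $a>\max|h|$. Let $L,L'\subset X\times\R$ be as in Lemma \ref{isotopy}. Put
$$\Lambda=r_0^{-1}(N_0)\times\{0\},\qquad \Lambda'=\chi_s^{-1}\bigl(r_s^{-1}(N_s)\times\{0\}\bigr).$$
In the coordinates $(x,y,\eta,z)\in U\times B\times\R$ of Lemma \ref{normal form}, after shrinking $U$ and $B$,
$$\Lambda=\{(x,z)\in L,\ \eta=0\},\qquad \Lambda'=\{(x,z)\in L',\ \eta=0\}.$$
For $R\ge a$, let $K_R=W\times\{0\}\times[-R,R]$. Formula \eqref{formula} applies to $K_R$ at parameter $0$, and to $\chi_s(K_R)$ at parameter $s$. The quantization of $\chi_s$ identifies $\cD_{\Lambda'}(K_R)$ with $\cD_{\chi_s\Lambda'}(\chi_sK_R)$. Therefore
$$\mush_{N_0}(X_0)\simeq\cD_\Lambda(K_R),\qquad \mush_{N_s}(X_s)\simeq\cD_{\Lambda'}(K_R),$$
and on both sides restriction from a larger $R$ to a smaller one is an equivalence.

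\smallskip
\emph{Step 3: the equivalence.} Take $H_u$ and $\psi_u$ from Lemma \ref{isotopy}. Let $\beta:B\to[0,1]$ be compactly supported and equal to $1$ near the origin. Extend $\beta(y,\eta)H_u(x)$ by zero to $T^*Q$. Let $\phi_u$ be its contact flow, and $\Psi$ the autoequivalence of Proposition \ref{limit}.

At each level $n$, the set $K_R$ has a basis of neighborhoods
$$V_\epsilon(R)=W_\epsilon\times B_\epsilon\times(-R-\epsilon,R+\epsilon)\times B'_\epsilon,$$
where $W_\epsilon$, $B_\epsilon$, $B'_\epsilon$ are the $\epsilon$-neighborhoods of $W$, of $0\in B$, and of $0\in T^*\R^n$. For small $\epsilon$ we have $\beta=1$ on $B_\epsilon$. On these neighborhoods $\phi_u$ thus acts by $\psi_u$ on $(x,z)$ and fixes the other coordinates. Since $\psi_u$ is supported over $W$ and changes $z$ by at most $2a$,
$$\phi_u^{\pm1}(V_\epsilon(R))\subset V_\epsilon(R+2a)\qquad\text{for all }u\ge0.$$
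Proposition \ref{limit} now gives
$$ss(\Psi^{\pm1}F)\cap V_\epsilon(R)\ \subset\ \limsup\phi_u^{\pm1}\bigl(ss(F)\cap V_\epsilon(R+2a)\bigr).$$

It follows that $\Psi^{\pm1}$ carries $\cN(K_{R+2a})$ into $\cN(K_R)$. By Lemma \ref{isotopy}, it also follows that $\Psi$ turns the support condition $\Lambda$ near $K_{R+2a}$ into the condition $\Lambda'$ near $K_R$, and that $\Psi^{-1}$ turns $\Lambda'$ into $\Lambda$. We obtain functors
$$\cD_\Lambda(K_{7a})\xrightarrow{\ \Psi\ }\cD_{\Lambda'}(K_{5a})\xrightarrow{\ \Psi^{-1}\ }\cD_\Lambda(K_{3a})\xrightarrow{\ \Psi\ }\cD_{\Lambda'}(K_a).$$
The composite of any two consecutive functors is a restriction, hence an equivalence by Step 2. So the middle functor has both a left and a right inverse, and is an equivalence.
\end{proof}

\end{document}
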